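# A Taylor-series proof of the $BC_n\leftrightarrow BC_m$ transformation of elliptic Dixon integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Rains's transformation between elliptic Dixon integrals of dimensions $n$ and $m$. For $m=n$ we expand the difference of the two sides in powers of $(pq)^{1/4}$. Its first nonzero coefficient would be a Laurent polynomial that is odd under inversion and satisfies a simple recurrence. Its leading monomial shows that this is impossible. The general case follows by a limit. All integrals are taken over the unit torus.

## 1. Introduction

### The theorem

Fix $0<|p|,|q|<1$ and a square root $\sqrt{pq}$. Put

$$
(x;p)_\infty=\prod_{k\ge0}(1-xp^k),\qquad \theta_p(x)=(x;p)_\infty(p/x;p)_\infty,\qquad
\Gamma(x)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/x}{1-p^jq^kx}.
$$

We write $\theta=\theta_p$ and $\kappa=(p;p)_\infty(q;q)_\infty/2$. A sign $\pm$ in an exponent inside a function means the product over both signs, as in $\Gamma(tz^{\pm1})=\Gamma(tz)\Gamma(t/z)$. Integrals over the unit torus $\mathbb T^n$ are taken against $\prod_j dz_j/(2\pi i z_j)$.

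For $t=(t_1,\dots,t_L)$ with $0<|t_r|<1$, define

$$
\Delta_n(z;t)=\prod_{1\le j<k\le n}\frac1{\Gamma(z_j^{\pm1}z_k^{\pm1})}\prod_{j=1}^n\frac{\prod_{r=1}^L\Gamma(t_rz_j^{\pm1})}{\Gamma(z_j^{\pm2})},\qquad
I_n(t)=\frac{\kappa^n}{n!}\int_{\mathbb T^n}\Delta_n(z;t),
$$

with $I_0=1$. Also put

$$
P(t)=\prod_{1\le r<l\le L}\Gamma(t_rt_l),\qquad t'=\bigl(\sqrt{pq}/t_1,\dots,\sqrt{pq}/t_L\bigr).
$$

**Theorem** (Rains [R1, Theorem 3.1]; Theorem 2 of [RS]). *Let $n,m\ge0$ and $L=2n+2m+4$. On the set*

$$
\Omega_{n,m}=\{t:\ t_1\cdots t_L=(pq)^{m+1},\ \ |pq|^{1/2}<|t_r|<1\text{ for all }r\}
$$

*we have*

$$
I_n(t)=P(t)\,I_m(t').\tag{1}
$$

The inequalities say exactly that $|t_r|<1$ and $|t'_r|<1$, as the definition of the integrals requires. The set $\Omega_{n,m}$ is nonempty and open in the connected manifold $t_1\cdots t_L=(pq)^{m+1}$. So (1) also holds, by the identity theorem, for the meromorphic continuations of the integrals.

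The case $m=0$ is the elliptic Dixon evaluation conjectured by van Diejen and Spiridonov [DS]. The case $(n,m)=(1,0)$ is Spiridonov's elliptic beta integral [S1]. We assume neither.

### Earlier proofs

I know of two proofs of the full theorem.

* **Rains [R1]** proves a special one-dimensional case by a Laurent expansion. An elliptic Cauchy determinant then gives the case $m=n$ on a subvariety of codimension $2n+2$. Repeated residue limits, starting from arbitrarily large dimensions, give a dense set of parameters for each $(n,m)$. These limits leave the domain of the torus integrals, so the proof needs deformed contours and the meromorphic continuation treated in the appendix of [R1]. Kels and Yamazaki [KY] extended this method to lens elliptic gamma functions.

* **Rains and Spiridonov [RS]** write the integrals as determinants and show that both sides satisfy the same $p$- and $q$-difference systems, of rank $\binom{n+m}{m}$. They prove uniqueness of the solution by difference Galois theory. This uses André's specialization theorem, a degeneration to the Jordan–Pochhammer equation, and the Galois group of that equation.

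For $m=0$ there is also a short proof by Spiridonov [S2].

### What is new

The new step is the uniqueness argument of Sections 3 and 4. When $m=n$, the symmetry $t\leftrightarrow t'$ and one recurrence already imply (1). The only property of the recurrence that we use is its limit at $p=0$, where a comparison of leading monomials suffices.

This replaces the Galois theory of [RS], and the determinantal special case and density argument of [R1]. The proof uses no determinants, no previously evaluated elliptic integral, no meromorphic continuation of integrals, and no genericity of $p$ and $q$. Its tools are the residue theorem in one variable, Taylor expansion in a disc, and the Poisson kernel.

The other ingredients are known, and we prove them from scratch. Lemma 1 is the case $m=n$ of the recurrences in [RS, Section 4]. The reflection in its proof is the one used there for univariate integrals. Lemma 4 is a case of the limit in [R1, Lemma 3.5]. The general idea of expanding in $p$ occurs in [S1] and is developed by Rains in [R2], where uniqueness of formal solutions of difference equations is used for other identities.

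### Elementary facts

The product formulas give

$$
\theta(px)=\theta(1/x)=-x^{-1}\theta(x),\tag{2}
$$

$$
\Gamma(qx)=\theta(x)\Gamma(x),\qquad \Gamma(x)\Gamma(pq/x)=1,\qquad \frac1{\Gamma(x^{\pm1})}=\theta_p(x)\theta_q(1/x).\tag{3}
$$

The zeros of $\theta$ are simple and form the set $p^{\mathbb Z}$, and $\theta(x)\sim(p;p)_\infty^2(1-x)$ as $x\to1$.

If $\phi$ is meromorphic on $\mathbb C^*$ and $\phi(px)=\phi(x)$, then the residues of $\phi(x)\,dx/x$, taken over its poles modulo $p^{\mathbb Z}$, sum to zero. To see this, integrate over the boundary of an annulus $|p|R<|x|<R$.

By (3), $P(t)P(t')=1$. The involution $t\mapsto t'$ maps $\Omega_{n,m}$ onto $\Omega_{m,n}$. Hence the theorem for $(n,m)$ is equivalent to the theorem for $(m,n)$.

## 2. A recurrence for both sides

In Sections 2–4 we take $m=n$, so $L=4n+4$. The map $T_k$ multiplies the $k$th entry of a vector by $q$. The letter $S$ denotes any subset of $\{1,\dots,L\}$ with $n+2$ elements, and $S_k=S\setminus\{k\}$.

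**Lemma 1.** *Let $t_1\cdots t_L=(pq)^{n+1}/q$, with $|t_r|<1$ and $|t'_r|<|q|$ for all $r$. Suppose the $2n+4$ numbers $t_k,\,1/t_k$ $(k\in S)$ are distinct modulo $p^{\mathbb Z}$. Then both $F(t)=I_n(t)$ and $F(t)=P(t)I_n(t')$ satisfy*

$$
\sum_{k\in S}\frac{t_k\,F(T_kt)}{\prod_{l\in S_k}\theta(t_kt_l)\theta(t_k/t_l)}=0.\tag{4}
$$

*Proof.* **The first function.** By (2),

$$
\phi(x)=\frac{x\,\theta(x^2)\prod_{j=1}^n\theta(xz_j^{\pm1})}{\prod_{k\in S}\theta(xt_k^{\pm1})}
$$

satisfies $\phi(px)=\phi(x)$ and $\phi(1/x)=-\phi(x)$. So $\phi(x)\,dx/x$ has equal residues at $t_k$ and $1/t_k$. Summing all residues gives

$$
\sum_{k\in S}\frac{t_k\prod_j\theta(t_kz_j^{\pm1})}{\prod_{l\in S_k}\theta(t_kt_l^{\pm1})}=0.
$$

Multiply by $\Delta_n(z;t)$ and integrate. Since $\Delta_n(z;T_kt)=\Delta_n(z;t)\prod_j\theta(t_kz_j^{\pm1})$, we obtain (4).

**The second function.** Put $b=t'$, so that $b_1\cdots b_L=(pq)^{n+1}q$. We have

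$$
(T_kt)'=T_k^{-1}b,\qquad P(T_kt)=P(t)\prod_{r\ne k}\theta(t_kt_r),\qquad \theta(t_kt_r)=\theta(b_kb_r/q).
$$

After removing the common factor $P(t)\sqrt{pq}/q$, equation (4) becomes

$$
\sum_{k\in S}c_k\,I_n(T_k^{-1}b)=0,\qquad c_k=\frac{q\prod_{r\notin S}\theta(b_rb_k/q)}{b_k\prod_{l\in S_k}\theta(b_l/b_k)}.\tag{5}
$$

To prove this, consider

$$
\psi(x)=\frac{(p;p)_\infty^2\,\Delta_n(z;b)\prod_{r\notin S}\theta(b_rx)}{x\prod_{k\in S}\theta\bigl(b_k/(qx)\bigr)\prod_{j=1}^n\theta(xz_j^{\pm1})}.
$$

By (2), replacing $x$ by $px$ multiplies $\psi$ by $(pq)^{n+2}/(p\,b_1\cdots b_L)=1$. For almost all $z\in\mathbb T^n$, the points $b_k/q$, $z_j$ and $1/z_j$ are distinct modulo $p^{\mathbb Z}$, and the residues of $\psi(x)\,dx/x$ at these points sum to zero.

The residue at $b_k/q$ is $c_k\Delta_n(z;T_k^{-1}b)$. So it suffices to show that each of the other $2n$ residues has integral zero over $\mathbb T^n$. By symmetry under permutations and inversions of the $z_j$, we need only treat the residue at $x=z_1$. By (3), it equals $-g(z_1)\,\Delta_{n-1}(z_2,\dots,z_n;b)$, where

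$$
g(y)=\frac{\theta_q(y^{-2})}{y}\prod_{j>1}\theta_q(z_j^{\pm1}/y)\prod_{r\notin S}\Gamma(qb_ry)\Gamma(b_r/y)\prod_{k\in S}\Gamma(b_ky)\Gamma\bigl(b_k/(qy)\bigr).
$$

Substitute $y\mapsto1/(qy)$. The gamma factors are exchanged in pairs. By (2) with base $q$, the product over $j$ is unchanged and $\theta_q(y^{-2})/y$ changes sign. Thus $g(1/(qy))=-g(y)$.

Since all $|b_r|<|q|$, the function $g$ is holomorphic on the closed annulus $1\le|y|\le1/|q|$. The constant term of its Laurent series there equals its own negative. Hence $\int_{\mathbb T}g=0$, which proves (5). ∎

## 3. The recurrence at $p=0$ has no odd solution

Let $X=\{u\in(\mathbb C^*)^L:\ u_1\cdots u_L=1\}$, and write $u^{-1}=(1/u_1,\dots,1/u_L)$.

**Lemma 2.** *Let $f$ be a Laurent polynomial with $f(u^{-1})=-f(u)$ on $X$. Suppose that*

$$
\sum_{k\in S}\frac{u_k\,f(T_ku)}{\prod_{l\in S_k}(1-u_k/u_l)}=0\tag{6}
$$

*for every $S$ and every $u$ with distinct entries and $u_1\cdots u_L=1/q$. Then $f=0$ on $X$.*

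*Proof.* Suppose not. Eliminating $u_L$, write $f=\sum_{\lambda\in\Lambda}a_\lambda u^\lambda$ on $X$, where $\Lambda\subset\mathbb Z^{L-1}\times\{0\}$ is finite and nonempty and all $a_\lambda\ne0$. Oddness gives $\Lambda=-\Lambda$ and $0\notin\Lambda$.

Choose real numbers $w_1>\dots>w_{L-1}>0$ that are linearly independent over $\mathbb Q$, and put $w_L=-(w_1+\dots+w_{L-1})$. On $\Lambda$, the function $\lambda\cdot w$ has a unique maximizer $\mu$, and its unique minimizer is $-\mu$.

Fix a root $q^{-1/L}$, and substitute $u_r=q^{-1/L}R^{w_r}$ in (6), with $R>0$. Note that $T_ku\in X$. As $R\to\infty$,

$$
\frac{f(T_ku)}{a_\mu u^\mu}\to q^{\mu_k},\qquad\text{and}\qquad \frac{u_k}{u_l}\to\infty\quad\text{for }k<l.
$$

For $n<j<L$, take $S=\{j-n,\dots,j+1\}$. Then

$$
\frac{u_k/u_{j+1}}{\prod_{l\in S_k}(1-u_k/u_l)}\longrightarrow
\begin{cases}1,&k=j+1,\\-1,&k=j,\\0,&k<j.\end{cases}
$$

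So (6) gives $q^{\mu_{j+1}}=q^{\mu_j}$, that is, $\mu_{j+1}=\mu_j$.

Now let $R\to0$. The order of the $u_r$ is reversed, and $-\mu$ takes the place of $\mu$. For $1\le j\le n$, the same computation with $S=\{j,\dots,j+n+1\}$, dividing by $u_j$, gives $q^{-\mu_j}=q^{-\mu_{j+1}}$.

Hence $\mu_1=\dots=\mu_L=0$, which contradicts $0\notin\Lambda$. ∎

## 4. The case $m=n$

**Proposition 3.** *The theorem holds for $m=n$.*

*Proof.* Fix $q$, and let $p$ vary by setting

$$
p=s^4/q,\qquad \sqrt{pq}=s^2,\qquad t=su,\qquad t'=su^{-1}.
$$

Every admissible choice of $p$, $\sqrt{pq}$ and $t\in\Omega_{n,n}$ arises in this way, with $u\in X$ and $s$ in the disc

$$
|s|<\min_r\ \min\bigl(|q|^{1/4},\,|u_r|,\,|u_r|^{-1}\bigr).\tag{7}
$$

We must show that

$$
D(s,u)=I_n(su)-P(su)\,I_n(su^{-1})
$$

vanishes there.

The factors in $D$ that involve $u$ have the form $\Gamma(s^ay)$. Either $a=1$ and $y$ is one of the $u_r^{\pm1}z_j^{\pm1}$, or $a=2$ and $y=u_ru_l$. Taking the logarithm of the defining product gives

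$$
\Gamma(s^ay)=\exp\sum_{k\ge1}\frac{(s^ay)^k-(s^{4-a}/y)^k}{k(1-q^k)(1-s^{4k}/q^k)}.
$$

This function of $s$ is holomorphic in the disc (7) and equals $1$ at $s=0$. Its Taylor coefficients are Laurent polynomials in $y$.

The remaining factors are constants, powers of $\kappa$ and, by (3), theta functions of the $z_j$. They are holomorphic in the same disc and do not involve $u$. The Taylor series of the integrands converge uniformly for $z\in\mathbb T^n$. Integrating term by term, we obtain in the disc (7)

$$
D(s,u)=\sum_{d\ge0}f_d(u)\,s^d,
$$

where each $f_d$ is a Laurent polynomial.

Suppose that some $f_d$ is not identically zero on $X$, and take the least such $d$. We check the two hypotheses of Lemma 2 for $f_d$.

First, $P(su)P(su^{-1})=1$ gives

$$
D(s,u)=-P(su)\,D(s,u^{-1}).
$$

Since $P(su)\to1$ as $s\to0$, it follows that $f_d(u^{-1})=-f_d(u)$ on $X$.

Second, let $u$ have distinct entries with product $1/q$. For small $s\ne0$, the point $t=su$ satisfies the hypotheses of Lemma 1. Indeed, $t$ and $t'$ tend to $0$, we have $|p|<|t_kt_l|<1$, and $t_k/t_l=u_k/u_l\notin p^{\mathbb Z}$ for $k\ne l$. Therefore

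$$
\sum_{k\in S}\frac{u_k\,D(s,T_ku)}{\prod_{l\in S_k}\theta(s^2u_ku_l)\,\theta(u_k/u_l)}=0.
$$

As $s\to0$, we have $\theta(s^2u_ku_l)\to1$ and $\theta(u_k/u_l)\to1-u_k/u_l$. Dividing by $s^d$ and letting $s\to0$ shows that $f_d$ satisfies (6).

Lemma 2 now gives $f_d=0$ on $X$, a contradiction. Hence $D=0$. ∎

## 5. Lowering the dimension

Let $n\ge1$, $L=2n+2m+4$ and $v\in\Omega_{n-1,m}$. For real $\rho<1$ close to $1$, put

$$
\tilde v=(v_1/\rho^2,v_2,\dots,v_{L-2}),\qquad t=(\tilde v,\,i\rho,\,-i\rho)\in\Omega_{n,m}.
$$

**Lemma 4.** *As $\rho\uparrow1$, we have $I_n(t)/P(t)\to I_{n-1}(v)/P(v)$.*

*Proof.* Let $C=\prod_r\Gamma(iv_r)\Gamma(-iv_r)$. Then $P(t)/\Gamma(\rho^2)\to C\,P(v)\neq0$. So we must show that $I_n(t)/\Gamma(\rho^2)\to C\,I_{n-1}(v)$.

By the product formula, $\gamma(x)=(1-x)\Gamma(x)$ is holomorphic and nonzero near $\mathbb T$, and $\gamma(1)=1/(2\kappa)$. Put $x_j=z_j+1/z_j$. Let $E\subset\mathbb T^n$ be the set where $|x_1|\le|x_j|$ for all $j$. By symmetry, the integral of $\Delta_n$ over $\mathbb T^n$ is $n$ times its integral over $E$. Regrouping the factors gives

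$$
\frac{I_n(t)}{\Gamma(\rho^2)}=\frac{\kappa^{n-1}}{(n-1)!}\int_E K_\rho(z_1)\,A\,\Bigl(\prod_{j>1}B_j\Bigr)\,\Delta_{n-1}(z_2,\dots,z_n;\tilde v),\tag{8}
$$

where

$$
K_\rho(z_1)=\frac{1-\rho^4}{|1+\rho^2z_1^2|^2},\qquad
A=\frac{\kappa\,\gamma(i\rho z_1^{\pm1})\,\gamma(-i\rho z_1^{\pm1})\prod_r\Gamma(\tilde v_rz_1^{\pm1})}{(1+\rho^2)\,\gamma(\rho^2)\,\Gamma(z_1^{\pm2})},
$$

$$
B_j=\frac{\Gamma(i\rho z_j^{\pm1})\Gamma(-i\rho z_j^{\pm1})}{\Gamma(z_1^{\pm1}z_j^{\pm1})}
=\frac{(x_1-x_j)^2}{(1-\rho^2)^2+\rho^2x_j^2}\cdot\frac{\gamma(i\rho z_j^{\pm1})\gamma(-i\rho z_j^{\pm1})}{\gamma(z_1^{\pm1}z_j^{\pm1})}.
$$

The function $K_\rho$ is the Poisson kernel in the variable $-z_1^2$. It is positive, has integral $1$, and tends to $0$ uniformly outside any neighbourhood of $\{i,-i\}$. The other factors in (8) are bounded on $E$, uniformly for $\rho$ near $1$, because $(x_1-x_j)^2\le4x_j^2$ there.

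Fix $z_2,\dots,z_n\notin\{i,-i\}$. Let $\rho\to1$, and let $z_1$ tend to $i$ or to $-i$. Then $x_1\to0$, so eventually $z\in E$. Moreover $B_j\to1$, and

$$
A\to\frac{\kappa\,\gamma(1)^2\gamma(-1)^2\,C}{2\gamma(1)\,\Gamma(-1)^2}=2\kappa\gamma(1)\,C=C.
$$

So the integral over $z_1$ in (8) is uniformly bounded, and it tends to $C\,\Delta_{n-1}(z_2,\dots,z_n;v)$ almost everywhere. Dominated convergence finishes the proof. ∎

**Proof of the theorem.** Suppose that the theorem holds for $(n,m)$ with $n\ge1$. With $v$ and $t$ as above, we have

$$
I_n(t)/P(t)=I_m(t').
$$

As $\rho\uparrow1$, the vector $t'$ tends to $(v',-i\sqrt{pq},\,i\sqrt{pq})$. All entries of this limit lie in the open unit disc, so we may pass to the limit under the integral on the right. The last two entries have product $pq$, so their gamma factors cancel by (3). Thus $I_m(t')\to I_m(v')$.

By Lemma 4, $I_{n-1}(v)/P(v)=I_m(v')$. This is the theorem for $(n-1,m)$.

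Starting from Proposition 3 at $(m,m)$, we obtain the theorem for all $n\le m$. The symmetry $(n,m)\leftrightarrow(m,n)$ of Section 1 gives the remaining cases. ∎
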